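\documentclass[twoside]{amsart}

\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\QH}{{}_{A}^{}\M{}_{A}^{A}}
\newcommand{\LM}{{}_{A}\M}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\coinv}[1]{{#1}^{\mathrm{co}A}}
\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}

\begin{document}

\title[A short proof of the Structure Theorem]{A short proof of the Structure Theorem for quasi-Hopf bimodules}
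\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Structure Theorem for quasi-Hopf bimodules, in the form due to Saracco, says that a quasi-bialgebra $A$ has a preantipode exactly when the canonical map $M\to (M/MA^+)\otimes A$ is bijective for every quasi-Hopf bimodule $M$. We give a short, self-contained proof. The point is that only injectivity has to be checked: the cokernel $C$ of the canonical map is a quasi-Hopf bimodule with $C=CA^+$, so injectivity applied to $C$ makes it vanish. This removes the main computation of the original proof, and the pentagon identity is needed only to define the objects in the statement. The argument is valid over any commutative ring. The description in terms of coinvariants, the uniqueness of the preantipode and the Hausser--Nill theorem follow in a few lines each.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

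Let $A$ be a Hopf algebra. By the Structure Theorem of Larson and Sweedler \cite{LS}, a Hopf module $M$ over $A$ is freely generated by its coinvariants, that is, $M\cong\coinv{M}\otimes A$. Among bialgebras, only Hopf algebras have this property. The usual proof writes down a map in each direction and computes both composites.

For the quasi-bialgebras of Drinfel'd \cite{Dri}, whose comultiplication is coassociative only after conjugation by a reassociator $\Phi$, the role of Hopf modules is taken by quasi-Hopf bimodules. Hausser and Nill \cite{HN} introduced them in 1999 and showed that
$$G=-\otimes A\colon \LM\longrightarrow\QH$$
is an equivalence when $A$ is a quasi-Hopf algebra. Schauenburg \cite{Sch2} gave another proof of their theorem, and Bulacu and Caenepeel \cite{BC} obtained a variant with different coinvariants. In the dual setting, Ardizzoni and Pavarin \cite{AP} found that the corresponding equivalence is governed by a single linear map, which they named the preantipode. Saracco then defined preantipodes for quasi-bialgebras and proved that $G$ is an equivalence if and only if $A$ has one \cite[Theorem 3.9]{Sar}. He later added characterizations by Frobenius functors and Hopf monads \cite{Sar2}.

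Our purpose is to simplify the proof of \cite[Theorem 3.9]{Sar}. The substance of that theorem is the bijectivity of
$$\eta_M\colon M\longrightarrow\cl{M}\otimes A\colon m\longmapsto\cl{m_0}\otimes m_1,\qquad\text{where }\cl{M}=M/MA^+,\quad A^+=\ker(\varepsilon).$$
A preantipode provides a candidate inverse $\lambda_M$, and $\lambda_M\eta_M=\mathrm{Id}$ takes two lines to check. The work lies in the other composite. In \cite[Proposition 3.4]{Sar} it is settled by a chain of twelve equalities, which uses the pentagon identity and carries up to three copies of $\Phi^{\pm1}$. The corresponding step of \cite[Proposition 3.4]{HN} depends on a relation between two auxiliary elements $p_R,q_R\in A\otimes A$, and that of \cite[Lemma 3.8]{AP} is again a pentagon computation. Schauenburg's proof of \cite[Theorem 2.6]{Sch1} avoids most such calculations by using closure of the image of the functor under equalizers and colimits. However, it also needs a monoidal structure on Hopf bicomodules, dual objects and the local finiteness of comodules, so by duality it reaches only finite-dimensional quasi-bialgebras.

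We show that the second composite need not be computed at all. The map $\eta_M$ is always surjective modulo $A^+$, so its cokernel $C$ is a quasi-Hopf bimodule with $\cl{C}=0$. The first composite, now taken for $C$, shows that $C$ embeds in $\cl{C}\otimes A=0$.

The principle at work is an old one: a full reflective subcategory whose reflection maps are all monomorphisms has reflection maps that are also epimorphisms (see \cite[Section 16]{AHS}). What we contribute is the observation that it replaces the hard part of the Structure Theorem; we know of no earlier proof that proceeds in this way. The formula for $\lambda_M$, the check of the first composite and the formula which recovers the preantipode are those of \cite{Sar}, where they are adapted from \cite{HN} and \cite{AP}. We prove everything that we use, so citations serve only as attributions.

The plan is the following. Section \ref{sec:prelim} contains the definitions and the adjunction to which the theorem refers. Section \ref{sec:main} opens with the cokernel argument. The Structure Theorem is proved in \ref{sub:structure}, coinvariants are treated in \ref{sub:coinv} and uniqueness in \ref{sub:unique}. In Section \ref{sec:classical} we specialize to quasi-Hopf algebras and give an example in which the cokernel does not vanish.

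\section{Preliminaries}\label{sec:prelim}

Linear maps and tensor products are over a commutative ring $\K$ (a field in \cite{Sar}). The name of an object also denotes its identity map. We write $\Delta(a)=a_1\otimes a_2$, $\rho(m)=m_0\otimes m_1$ and $\Phi=\Phi^1\otimes\Phi^2\otimes\Phi^3$, omitting summation signs. If $X$ is an $A$-bimodule, then $A^{\otimes(n+1)}$ acts factorwise on both sides of $X\otimes A^{\otimes n}$.

A \textbf{quasi-bialgebra} \cite{Dri} is an associative unital algebra $A$ with algebra maps $\Delta\colon A\to A\otimes A$ and $\varepsilon\colon A\to\K$ and an invertible element $\Phi\in A^{\otimes3}$ such that, for all $a\in A$,
\begin{gather}
\varepsilon(a_1)a_2=a=a_1\varepsilon(a_2),\label{eq:counit}\\
(A\otimes\Delta)(\Delta(a))\,\Phi=\Phi\,(\Delta\otimes A)(\Delta(a)),\label{eq:coass}\\
(\varepsilon\otimes A\otimes A)(\Phi)=(A\otimes\varepsilon\otimes A)(\Phi)=(A\otimes A\otimes\varepsilon)(\Phi)=1\otimes1,\label{eq:normal}\\
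\Phi_{1,2,34}\,\Phi_{12,3,4}=\Phi_{2,3,4}\,\Phi_{1,23,4}\,\Phi_{1,2,3}.\label{eq:pentagon}
\end{gather}
In the \textbf{pentagon identity} \eqref{eq:pentagon} we have put $\Phi_{1,2,3}=\Phi\otimes1$ and $\Phi_{2,3,4}=1\otimes\Phi$, while $\Phi_{12,3,4}$, $\Phi_{1,23,4}$ and $\Phi_{1,2,34}$ result from applying $\Delta$ to the first, second and third factor of $\Phi$.

A \textbf{quasi-Hopf bimodule} \cite[Definition 3.1]{HN} is an $A$-bimodule $M$ with a linear map $\rho\colon M\to M\otimes A$ such that, for all $a,b\in A$ and $m\in M$,
\begin{gather}
\rho(a\cdot m\cdot b)=\Delta(a)\cdot\rho(m)\cdot\Delta(b),\qquad m_0\,\varepsilon(m_1)=m,\label{eq:QH1}\\
(m_0\otimes(m_1)_1\otimes(m_1)_2)\cdot\Phi=\Phi\cdot((m_0)_0\otimes(m_0)_1\otimes m_1).\label{eq:QH2}
\end{gather}
These objects form a category $\QH$, whose morphisms are the bimodule maps $f$ that are \textbf{colinear}: $\rho f=(f\otimes A)\rho$. The category of left $A$-modules is $\LM$.

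\subsection{The adjunction}\label{sub:adj}

The facts in this subsection are standard and are needed in order to state the Structure Theorem (cf. \cite[Lemma 3.2]{HN}, \cite[Proposition 3.6]{Sch2} and \cite[Section 2.1]{Sar}). We verify them for completeness.

\begin{lemma}\label{lem:cofree}
For every $A$-bimodule $X$, the formulas
$$b\cdot(x\otimes a)\cdot c=b_1\cdot x\cdot c_1\otimes b_2ac_2,\qquad \rho(x\otimes a)=\Phi^{-1}\cdot(x\otimes a_1\otimes a_2)\cdot\Phi$$
make $X\otimes A$ a quasi-Hopf bimodule.
\end{lemma}

\begin{proof}
The first half of \eqref{eq:QH1} follows from \eqref{eq:coass}, and the second from \eqref{eq:counit} and \eqref{eq:normal}. Put $w=x\otimes(\Delta\otimes A)(\Delta(a))$. Taking \eqref{eq:coass} into account, the two sides of \eqref{eq:QH2} for $m=x\otimes a$ are
\begin{gather*}
\big(\Phi_{1,2,34}^{-1}\Phi_{2,3,4}\big)\cdot w\cdot\big(\Phi_{2,3,4}^{-1}\Phi_{1,2,34}\Phi_{12,3,4}\big),\\
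\big(\Phi_{12,3,4}\Phi_{1,2,3}^{-1}\Phi_{1,23,4}^{-1}\big)\cdot w\cdot\big(\Phi_{1,23,4}\Phi_{1,2,3}\big).
\end{gather*}
By \eqref{eq:pentagon} the left coefficients agree, and so do the right ones.
\end{proof}

Regard a left module $N$ as a bimodule on which $A$ acts from the right through $\varepsilon$. Lemma \ref{lem:cofree} gives a functor $G\colon\LM\to\QH\colon N\mapsto N\otimes A$, where
\begin{equation}\label{eq:G}
b\cdot(n\otimes a)\cdot c=b_1\cdot n\otimes b_2ac,\qquad\rho(n\otimes a)=\Phi^{-1}\cdot(n\otimes a_1\otimes a_2).
\end{equation}
In the other direction, set $A^+=\ker(\varepsilon)$ and $F\colon\QH\to\LM\colon M\mapsto\cl{M}=M/MA^+$. The class of $m$ is written $\cl{m}$, so that $\cl{m\cdot a}=\cl{m}\,\varepsilon(a)$.

\begin{proposition}\label{prop:adj}
There is an adjunction $(F,G,\eta,\epsilon)$ with unit and counit
$$\eta_M\colon M\to\cl{M}\otimes A\colon m\mapsto\cl{m_0}\otimes m_1,\qquad\epsilon_N\colon\cl{N\otimes A}\to N\colon\cl{n\otimes a}\mapsto n\,\varepsilon(a).$$
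The counit is invertible. Hence the adjunction is an equivalence if and only if every $\eta_M$ is bijective.
\end{proposition}

\begin{proof}
By \eqref{eq:QH1}, $\eta_M$ is a bimodule map. Projecting the first factor of \eqref{eq:QH2} to $\cl{M}$ and using \eqref{eq:normal} gives
$$\cl{m_0}\otimes(m_1)_1\otimes(m_1)_2=\Phi\cdot\big(\cl{(m_0)_0}\otimes(m_0)_1\otimes m_1\big),$$
which by \eqref{eq:G} says that $\eta_M$ is colinear. The map $\epsilon_N$ is left $A$-linear by \eqref{eq:counit}, and bijective because $A=\K1\oplus A^+$. Naturality is clear. The triangle identities $\epsilon_{\cl{M}}F(\eta_M)=\mathrm{Id}$ and $G(\epsilon_N)\eta_{N\otimes A}=\mathrm{Id}$ follow from \eqref{eq:QH1} and from \eqref{eq:counit}, \eqref{eq:normal}, respectively.
\end{proof}

We also apply Lemma \ref{lem:cofree} to $X=A$, with the regular right action and the left action through $\varepsilon$. The result is denoted by $A\hotimes A$. Its actions and its unit map $\hat\eta_A:=\eta_{A\hotimes A}$ are
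\begin{equation}\label{eq:hat}
x\cdot(a\otimes b)\cdot y=ay_1\otimes xby_2,\qquad\hat\eta_A(a\otimes b)=\cl{a\Phi^1\otimes b_1\Phi^2}\otimes b_2\Phi^3.
\end{equation}

\section{Preantipodes and the unit of the adjunction}\label{sec:main}

Throughout this section $A$ is a quasi-bialgebra. We first reduce the Structure Theorem to an injectivity statement. No preantipode is involved in this step.

\begin{theorem}\label{th:key}
If $\eta_M$ is injective for every $M\in\QH$, then $\eta_M$ is bijective for every $M\in\QH$.
\end{theorem}

\begin{proof}
Let $q\colon\cl{M}\otimes A\to C$ be the cokernel of the bimodule map $\eta_M$. Since $(q\otimes A)\rho\,\eta_M=(q\eta_M\otimes A)\rho=0$, the coaction descends to $C$, which is therefore a quasi-Hopf bimodule. Modulo $(\cl{M}\otimes A)A^+$ we have
$$\cl{m}\otimes a\equiv\varepsilon(a)\,\cl{m}\otimes1\equiv\varepsilon(a)\,\cl{m_0}\otimes m_1=\varepsilon(a)\,\eta_M(m),$$
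so $\cl{C}=0$. But $\eta_C\colon C\to\cl{C}\otimes A=0$ is injective, whence $C=0$.
\end{proof}

\subsection{Proof of the Structure Theorem}\label{sub:structure}

\begin{definition}(\cite[Definition 3.2]{Sar})
A linear map $S\colon A\to A$ is a \textbf{preantipode} if, for all $a,b\in A$,
\begin{gather}
a_1S(ba_2)=\varepsilon(a)S(b),\label{eq:P1}\\
S(a_1b)a_2=\varepsilon(a)S(b),\label{eq:P2}\\
\Phi^1S(\Phi^2)\Phi^3=1.\label{eq:P3}
\end{gather}
\end{definition}

The Structure Theorem also involves the following conditions on a linear endomorphism $\tau$ of a quasi-Hopf bimodule $M$, required for all $m\in M$ and $a\in A$:
\begin{subequations}
\begin{gather}
\tau(m\cdot a)=\tau(m)\,\varepsilon(a),\label{eq:T1}\\
\tau(m_0)\cdot m_1=m,\label{eq:T2}\\
\tau(\tau(m)_0)\otimes\tau(m)_1=\tau(m)\otimes1.\label{eq:T3}
\end{gather}
\end{subequations}
If \eqref{eq:T1} holds, then $\tau$ vanishes on $MA^+$ and we may define
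\begin{equation}\label{eq:lambda}
\lambda_M\colon\cl{M}\otimes A\longrightarrow M\colon\cl{m}\otimes a\longmapsto\tau(m)\cdot a.
\end{equation}
Condition \eqref{eq:T2} then reads $\lambda_M\eta_M=\mathrm{Id}$. Thus \emph{the first two conditions make $\eta_M$ injective}. They are the only ones we need to extract from a preantipode, and they are the easy part of \cite[Proposition 3.4]{Sar}.

\begin{proposition}\label{prop:tau}
Let $S$ be a preantipode and $M\in\QH$. Then
\begin{equation}\label{eq:tau}
\tau(m):=\Phi^1\cdot m_0\cdot S(\Phi^2m_1)\Phi^3
\end{equation}
satisfies \eqref{eq:T1} and \eqref{eq:T2}. In particular, $\eta_M$ is injective.
\end{proposition}

\begin{proof}
By \eqref{eq:P1}, $\tau(m\cdot a)=\Phi^1\cdot m_0\cdot a_1S(\Phi^2m_1a_2)\Phi^3=\tau(m)\,\varepsilon(a)$. Moreover,
\begin{align*}
\tau(m_0)\cdot m_1&=\Phi^1\cdot(m_0)_0\cdot S(\Phi^2(m_0)_1)\Phi^3m_1\\
&\stackrel{\eqref{eq:QH2}}{=}m_0\cdot\Phi^1S((m_1)_1\Phi^2)(m_1)_2\Phi^3
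\stackrel{\eqref{eq:P2}}{=}m\cdot\Phi^1S(\Phi^2)\Phi^3\stackrel{\eqref{eq:P3}}{=}m.\qedhere
\end{align*}
\end{proof}

For the converse we use the formula of \cite[Section 3.1]{Sar}. We read all three axioms off one map, much as Schauenburg does for the element $\alpha$ in the proof of \cite[Theorem 3.1]{Sch1}.

\begin{proposition}\label{prop:S}
Suppose that $\hat\eta_A$ is bijective, and put $\theta:=(A\otimes\varepsilon)\hat\eta_A^{-1}$. Then $S(b):=\theta(\cl{1\otimes b}\otimes1)$ is a preantipode.
\end{proposition}

\begin{proof}
Since $\hat\eta_A$ is a bimodule map, \eqref{eq:hat} gives $\theta(x\cdot z\cdot y)=\varepsilon(x)\theta(z)y$ for all $x,y\in A$ and $z\in\cl{A\hotimes A}\otimes A$. Left multiplication on the first factor of $A\hotimes A$ commutes with the right action, so it passes to $\cl{A\hotimes A}$. Both $A\otimes\varepsilon$ and $\hat\eta_A$ respect this multiplication, by \eqref{eq:hat}, and hence so does $\theta$. Therefore
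$$\theta(\cl{a\otimes b}\otimes c)=aS(b)c.$$
Now \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P3} are, in this order, the images under $\theta$ of the equalities
\begin{align*}
\cl{a_1\otimes ba_2}\otimes1&=\varepsilon(a)\,\cl{1\otimes b}\otimes1,\\
\cl{1\otimes a_1b}\otimes a_2&=a\cdot(\cl{1\otimes b}\otimes1),\\
\cl{\Phi^1\otimes\Phi^2}\otimes\Phi^3&=\hat\eta_A(1\otimes1).\qedhere
\end{align*}
\end{proof}

The equivalence of (1)--(4) below is \cite[Theorem 3.9]{Sar}. Condition (5) is the one through which our proof passes.

\begin{theorem}\label{th:structure}\emph{(Structure Theorem for quasi-Hopf bimodules)}
Let $A$ be a quasi-bialgebra over a commutative ring. Each of the following conditions implies all the others:
\begin{itemize}
\item[(1)] $(F,G,\eta,\epsilon)$ is an adjoint equivalence;
\item[(2)] the map $\hat\eta_A$ is bijective;
\item[(3)] $A$ has a preantipode;
\item[(4)] every $M\in\QH$ has a linear endomorphism $\tau$ satisfying \eqref{eq:T1}, \eqref{eq:T2} and \eqref{eq:T3};
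\item[(5)] $\eta_M$ is injective for every $M\in\QH$.
\end{itemize}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The map $\hat\eta_A$ is a component of $\eta$.\\
$(2)\Rightarrow(3)$. This is Proposition \ref{prop:S}.\\
$(3)\Rightarrow(5)$. This is Proposition \ref{prop:tau}.\\
$(5)\Rightarrow(1)$. Combine Theorem \ref{th:key} with Proposition \ref{prop:adj}.\\
$(4)\Rightarrow(5)$. The map \eqref{eq:lambda} is a left inverse of $\eta_M$.\\
$(1)\Rightarrow(4)$. Define $\tilde\tau\colon\cl{M}\to M$ and $\tau\colon M\to M$ by
\begin{equation}\label{eq:intrinsic}
\tau(m)=\tilde\tau(\cl{m})=\eta_M^{-1}(\cl{m}\otimes1).
\end{equation}
Then \eqref{eq:T1} holds because $\cl{m\cdot a}=\cl{m}\,\varepsilon(a)$. Right $A$-linearity of $\eta_M^{-1}$ gives $\tau(m_0)\cdot m_1=\eta_M^{-1}(\cl{m_0}\otimes m_1)=m$, which is \eqref{eq:T2}. Applying $\tilde\tau\otimes A$ to $\eta_M(\tau(m))=\cl{m}\otimes1$ gives \eqref{eq:T3}.
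\end{proof}

\begin{remark}
The pentagon identity was used once, in Lemma \ref{lem:cofree}, without which the functor $G$ is not defined. It is never combined with the axioms of $S$. It reaches the proof only through the fact that $\cl{M}\otimes A$, and with it the cokernel $C$, satisfies \eqref{eq:QH2}.
\end{remark}

\subsection{Coinvariant elements}\label{sub:coinv}

The explicit formulas of \cite[Proposition 3.4 and Corollary 3.15]{Sar} are not lost by arguing indirectly. They are now consequences of the theorem.

\begin{corollary}\label{cor:coinv}
Let $S$ be a preantipode, let $M\in\QH$ and let $\tau$ be given by \eqref{eq:tau}. Then $\eta_M^{-1}(\cl{m}\otimes a)=\tau(m)\cdot a$, and $\tau$ satisfies \eqref{eq:T3}. The \textbf{space of coinvariants} $\coinv{M}:=\tau(M)$ is a left $A$-module under $a\blacktriangleright n:=\tau(a\cdot n)$, and
$$\nu\colon\coinv{M}\otimes A\longrightarrow M\colon n\otimes a\longmapsto n\cdot a$$
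is an isomorphism in $\QH$, with inverse $m\mapsto\tau(m_0)\otimes m_1$.
\end{corollary}

\begin{proof}
The left inverse $\lambda_M$ of the bijection $\eta_M$ is its inverse. So $\tau$ coincides with the map \eqref{eq:intrinsic}, which satisfies \eqref{eq:T3}. Applying $\cl{M}\otimes\varepsilon$ to $\eta_M(\tau(m))=\cl{m}\otimes1$ gives $\cl{\tau(m)}=\cl{m}$. Thus $\tilde\tau\colon\cl{M}\to\coinv{M}$ is bijective with inverse $n\mapsto\cl{n}$, and it carries the left action of $\cl{M}$ to $\blacktriangleright$. Finally, $\nu(\tilde\tau\otimes A)=\lambda_M=\eta_M^{-1}$.
\end{proof}

\begin{remark}
The other identities of \cite[Proposition 3.4]{Sar} follow as well. From $\cl{\tau(m)}=\cl{m}$ we get $\tau(a\cdot\tau(m))=\tau(a\cdot m)$, and in particular $\tau^2=\tau$. The relation $a\cdot\tau(m)=\tau(a_1\cdot m)\cdot a_2$ expresses the left $A$-linearity of $\eta_M^{-1}$.
\end{remark}

\subsection{Uniqueness}\label{sub:unique}

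\begin{corollary}\emph{(\cite[Theorem 3.16]{Sar})}
A quasi-bialgebra has at most one preantipode.
\end{corollary}

\begin{proof}
Let $S$ be a preantipode. By \eqref{eq:P1}, the map $\theta_S(\cl{a\otimes b}\otimes c):=aS(b)c$ is well defined. By \eqref{eq:P2} and \eqref{eq:P3},
$$\theta_S\hat\eta_A(a\otimes b)=a\Phi^1S(b_1\Phi^2)b_2\Phi^3=a\,\varepsilon(b).$$
As $\hat\eta_A$ is bijective, $\theta_S=(A\otimes\varepsilon)\hat\eta_A^{-1}$, so $S$ is the preantipode of Proposition \ref{prop:S}.
\end{proof}

\section{Quasi-Hopf algebras and an example}\label{sec:classical}

A quasi-bialgebra $A$ is a \textbf{quasi-Hopf algebra} \cite{Dri} if it has an algebra antiendomorphism $s$ and elements $\alpha,\beta$ such that, for all $a\in A$,
\begin{gather*}
a_1\beta s(a_2)=\varepsilon(a)\beta,\qquad s(a_1)\alpha a_2=\varepsilon(a)\alpha,\\
\Phi^1\beta s(\Phi^2)\alpha\Phi^3=1,\qquad s(\phi^1)\alpha\phi^2\beta s(\phi^3)=1,
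\end{gather*}
where $\Phi^{-1}=\phi^1\otimes\phi^2\otimes\phi^3$. We do not require $s$ to be bijective. The passage from $(s,\alpha,\beta)$ to a preantipode in the next proof is \cite[Theorem 4.3]{Sar}.

\begin{corollary}\emph{(cf. \cite[Theorem 3.8]{HN})}
If $A$ is a quasi-Hopf algebra, then $G$ is an equivalence. Every $M\in\QH$ is isomorphic to $\coinv{M}\otimes A$, where $\coinv{M}$ is the image of $m\mapsto\Phi^1\cdot m_0\cdot\beta s(\Phi^2m_1)\alpha\Phi^3$.
\end{corollary}

\begin{proof}
Put $S(a)=\beta s(a)\alpha$. Then $a_1S(ba_2)=a_1\beta s(a_2)s(b)\alpha$ and $S(a_1b)a_2=\beta s(b)s(a_1)\alpha a_2$, so the first three axioms above yield \eqref{eq:P1}, \eqref{eq:P2} and \eqref{eq:P3}. Now apply Theorem \ref{th:structure} and Corollary \ref{cor:coinv}.
\end{proof}

In Theorem \ref{th:key}, the surjectivity of $\eta_M$ comes from the injectivity of a different component of $\eta$. Our last example shows that this is essential: in condition (2) of Theorem \ref{th:structure}, bijectivity cannot be weakened to injectivity.

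\begin{example}
Let $\K$ be a field and $A=\K[x]$, with $\Delta(x)=x\otimes x$, $\varepsilon(x)=1$ and $\Phi=1\otimes1\otimes1$. Writing $u=x\otimes1$ and $v=1\otimes x$, we find
$$\cl{A\hotimes A}=\K[u,v]/(uv-1)=\K[u,u^{-1}],\qquad\hat\eta_A(x^i\otimes x^j)=u^{i-j}\otimes x^j.$$
Hence $\hat\eta_A$ is injective but not surjective. Its cokernel $C$ has as a basis the classes of the elements $u^d\otimes x^j$ with $j\geq0$ and $d+j<0$. The right action of $x$ on $C$ is locally nilpotent, so $x-1$ acts bijectively. Thus $C=CA^+\neq0$, and $\eta_C$ is a component of $\eta$ that fails to be injective.
\end{example}

\end{document}
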